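# A short proof of the BMOA criterion for fractional Volterra operators on Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellavita, Moreno, Nikolaidis and Peláez proved that the fractional Volterra operator induced by a radial doubling weight is bounded on $H^p$, $0<p<\infty$, exactly when its symbol is in BMOA. We give a short proof, including the norm equivalences, that uses no Bergman kernels. We show that the Littlewood–Paley $g^*$-integrals associated with any two doubling weights are comparable at every point of the closed disc. This needs only Parseval's identity, Newton's difference formula and Hardy's inequality for sequences. It reduces the fractional derivative to the ordinary one, for $H^p$ and BMOA at once.

## 1. Introduction

Let $\mathcal H(\mathbb D)$ be the space of analytic functions on the unit disc, $\mathbb T=\partial\mathbb D$, and $dA$ normalized area measure. A *radial weight* is a function $0\le\mu\in L^1[0,1)$ with $\hat\mu(r)=\int_r^1\mu>0$ for all $r<1$. Put $\varphi(t)=\hat\mu(1-t)$. The weight is *doubling*, written $\mu\in\mathcal D$, if there are $C,C',K>1$ with
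$$
C'\varphi(t/K)\le\varphi(t)\le C\varphi(t/2),\qquad 0<t\le1. \tag{1}
$$
With $\mu_x=\int_0^1r^x\mu(r)\,dr$ and $f=\sum f_nz^n$, define
$$
D^\mu f=\sum_{n\ge0}\frac{f_n}{\mu_{2n+1}}z^n,\qquad I^\mu f=\sum_{n\ge0}\mu_{2n+1}f_nz^n,\qquad V_{\mu,g}f=I^\mu(f\,D^\mu g).
$$
These operators act on $\mathcal H(\mathbb D)$, since $r^x\hat\mu(r)\le\mu_x\le\mu_0$ for every $r<1$.

We use the cones $\Gamma(\xi)=\{z\in\mathbb D:|\arg z-\arg\xi|<1-|z|\}$ and the Carleson squares
$$
S(a)=\{z\in\mathbb D:|z|\ge|a|,\ |\arg z-\arg a|\le\tfrac12(1-|a|)\},\qquad S(0)=\mathbb D.
$$
All measures on $\mathbb D$ below are positive and have locally bounded densities. For such a measure $\sigma$, put
$$
[\sigma]=\sup_{a\in\mathbb D}\frac{\sigma(S(a))}{1-|a|},\qquad 
\mathcal A(\sigma)(\xi)=\Big(\int_{\Gamma(\xi)}\frac{d\sigma(z)}{1-|z|}\Big)^{1/2}.
$$
Call $\sigma$ *vanishing* if $[\sigma]<\infty$ and $\sigma(S(a))=o(1-|a|)$ as $|a|\to1$. Finally, set
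$$
d\sigma_g^\mu=|D^\mu g(z)|^2\frac{\hat\mu(|z|)^2}{1-|z|}\,dA,\qquad d\tau_g=|g'(z)|^2(1-|z|^2)\,dA,
$$
$$
\|g\|^2_{\mathrm{BMOA}_\mu}=[\sigma_g^\mu],\qquad \|g\|^2_{\mathrm{BMOA}}=|g(0)|^2+[\tau_g].
$$
The spaces $\mathrm{VMOA}_\mu$ and $\mathrm{VMOA}$ consist of those $g$ for which $\sigma^\mu_g$, respectively $\tau_g$, is vanishing. Constants in $\lesssim$ and $\asymp$ depend only on the weights and on fixed exponents. The quantities compared may be infinite.

The main theorem of Bellavita, Moreno, Nikolaidis and Peláez [4, Theorem 1.1] is the following.

**Theorem 1.** *Let $\mu\in\mathcal D$ and $0<p<\infty$. For all $g\in\mathcal H(\mathbb D)$,*
$$
\|V_{\mu,g}\|_{H^p\to H^p}\asymp\|g\|_{\mathrm{BMOA}_\mu}\asymp\|g\|_{\mathrm{BMOA}}.
$$
*In particular, boundedness of $V_{\mu,g}$ on $H^p$, $g\in\mathrm{BMOA}_\mu$ and $g\in\mathrm{BMOA}$ are equivalent.*

We also recover its companions [4, Theorems 1.2–1.4].

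**Theorem 2.** *Let $\mu$ be a radial weight and $0<p<\infty$.*

*(a) If $\mu\in\mathcal D$, then $\|f\|_{H^p}\asymp\|\mathcal A(\sigma_f^\mu)\|_{L^p(\mathbb T)}$ for all $f\in\mathcal H(\mathbb D)$.*

*(b) If $\mu\in\mathcal D$, then $\mathrm{VMOA}_\mu=\mathrm{VMOA}$, and $V_{\mu,g}$ is compact on $H^p$ if and only if $g\in\mathrm{VMOA}$.*

*(c) If one of the inequalities $\|\mathcal A(\sigma_f^\mu)\|_{L^p}\lesssim\|f\|_{H^p}$, $\|f\|_{\mathrm{BMOA}_\mu}\lesssim\|f\|_{\mathrm{BMOA}}$ holds uniformly over the monomials, then $\mu\in\mathcal D$.*

### Previous work

For the classical operator $f\mapsto\int_0^zfg'$, the BMOA criterion is due to Pommerenke [17], Aleman–Siskakis [2] and Aleman–Cima [1].

The proof in [4] first represents $D^\mu f$ as an integral of a high derivative of $f$ against the Bergman kernel of an iterated weight. It then proves four inequalities separately, two for $H^p$ and two for BMOA. These rely on:

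- the weighted kernel estimates of Peláez and Rättyä [14];
- a two-pole integral estimate of Ortega and Fàbrega;
- descriptions of $H^p$ and BMOA by higher derivatives;
- approximation by dilations in weighted tent spaces.

The last step quotes Cohn's embedding theorem [7, 15].

Pennanen, Rättyä, Wang and Wu [16] have since given a more direct proof of the kernel estimates, which simplifies the first of these inputs. The recent extensions by Moreno [13] and Ding–Li [8] quote Theorem 2(a) from [4]. I know of no other proof of Theorem 1.

### What is new

Theorems 1 and 2 are those of [4]. The contribution here is the following pointwise comparison and its elementary proof. It replaces the integral representation, the four separate arguments and all four inputs listed above.

**Proposition 3.** *Let $\mu,\nu\in\mathcal D$. There is $\beta\in(0,1)$ such that, for every integer $N\ge1$ and every $s\ge2N-1-\beta$,*
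$$
\int_{\mathbb D}\frac{(1-|az|)^s}{|1-\bar az|^{2N}}\,d\sigma^\mu_f(z)\asymp
\int_{\mathbb D}\frac{(1-|az|)^s}{|1-\bar az|^{2N}}\,d\sigma^\nu_f(z), \tag{2}
$$
*uniformly in $f\in\mathcal H(\mathbb D)$ and $|a|\le1$.*

With $\nu\equiv1$, the case $|a|=1$ describes $H^p$ and the case $|a|<1$ describes BMOA. The proof is short because the left side of (2) is the square of a radially weighted $L^2$ norm of the analytic function $D^\mu f/(1-\bar az)^N$. It can therefore be read off from Taylor coefficients.

Relating $g^*$-functions to Cesàro sums through Parseval's identity is a classical idea, found in the work of Zygmund [18] and Flett [10]. Our summation by parts is in the spirit of the Bohr–Hardy theorem on summability factors. The final reduction to Cohn's theorem is as in [4], but we include a proof of that theorem.

### Classical facts used

We quote four standard facts, none of which involves radial weights or fractional derivatives. The first three are also quoted in [4]. Write $\|\cdot\|_p$ for the norm in $L^p(\mathbb T,|d\xi|)$, where $0<p<\infty$.

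**(F1) Area theorem** [6, 9]. If $h\in\mathcal H(\mathbb D)$ and $h(0)=0$, then
$$
\|h\|_{H^p}\asymp\Big\|\Big(\int_{\Gamma(\cdot)}|h'|^2\,dA\Big)^{1/2}\Big\|_p.
$$

**(F2) Change of aperture** ([12, Proposition 1], [3, Lemma 4]). If $\kappa>\max(1,2/p)$, then
$$
\|\mathcal A(\sigma)\|_p^p\asymp\int_{\mathbb T}\Big(\int_{\mathbb D}\frac{(1-|z|)^{\kappa-1}}{|1-\bar\xi z|^{\kappa}}\,d\sigma(z)\Big)^{p/2}|d\xi|.
$$

**(F3) Kernel test** [5, 11]. For $\varepsilon>0$,
$$
[\sigma]\asymp\sup_{a\in\mathbb D}\int_{\mathbb D}\frac{(1-|a|)^\varepsilon}{|1-\bar az|^{1+\varepsilon}}\,d\sigma(z).
$$
When $[\sigma]<\infty$, the measure is vanishing if and only if this integral tends to $0$ as $|a|\to1$.

**(F4) Maximal theorem and Carleson's theorem** [11, Chapters I–II]. With $f^*(\xi)=\sup_{\Gamma(\xi)}|f|$,
$$
\|f^*\|_p\lesssim\|f\|_{H^p},\qquad \int|f|^p\,d\sigma\lesssim[\sigma]\,\|f\|^p_{H^p}.
$$
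For $1<q<\infty$, the Poisson integral $\tilde h$ of $h\in L^q(\mathbb T)$ satisfies $\int|\tilde h|^q\,d\sigma\lesssim[\sigma]\,\|h\|_q^q$.

## 2. Moments of doubling weights

Let $\mu\in\mathcal D$. Since $\varphi$ is nondecreasing, iterating (1) shows that $\psi=\varphi$ satisfies
$$
(t/T)^\gamma\lesssim\frac{\psi(t)}{\psi(T)}\lesssim(t/T)^\beta,\qquad 0<t\le T\le1, \tag{3}
$$
for some $0<\beta\le\gamma$. Every positive continuous $\psi$ satisfying (3) also satisfies
$$
\int_0^1(1-t)^{x-1}\psi(t)\,\frac{dt}t\asymp\psi(1/x),\qquad x\ge1, \tag{4}
$$
with constants depending only on the data in (3). For the lower bound, use $(1-t)^{x-1}\ge\frac12$ and $\psi(t)\gtrsim(xt)^\gamma\psi(1/x)$ on $0<t<1/(2x)$. For the upper bound, use $(1-t)^{x-1}\le e^{1-xt}$ and $\psi(t)\lesssim\big((xt)^\beta+(xt)^\gamma\big)\psi(1/x)$ on $0<t<1$.

Now fix $\mu,\nu\in\mathcal D$ and an exponent $\beta\in(0,1)$ that works in (3) for both weights. For $x\ge0$ put
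$$
m(x)=\mu_{2x+1},\qquad \ell(x)=\nu_{2x+1},\qquad \lambda(x)=m(x)/\ell(x),
$$
and write $\Delta\lambda(x)=\lambda(x+1)-\lambda(x)$.

**Lemma 4.** *Fix $s\ge0$ and an integer $j\ge0$. Uniformly in integers $0\le k\le n$ and in $\rho\in[0,1]$,*
$$
\frac{m(n)}{m(k)}\lesssim\Big(\frac{k+1}{n+1}\Big)^\beta, \tag{5}
$$
$$
\int_0^1r^{2n+1}(1-\rho r)^s\,\frac{\hat\mu(r)^2}{1-r}\,dr\asymp m(n)^2\Big(1-\rho+\frac1{n+1}\Big)^s, \tag{6}
$$
$$
|\Delta^j\lambda(n)|\lesssim\frac{\lambda(n)}{(n+1)^j}. \tag{7}
$$
*The same estimates hold with $\mu$ and $\nu$ interchanged.*

*Proof.* By Fubini's theorem and (4) with $\psi(t)=t\varphi(t)$,
$$
\mu_x=x\int_0^1(1-t)^{x-1}\varphi(t)\,dt\asymp\varphi(1/x),\qquad x\ge1.
$$
Hence
$$
m(x)\asymp\mu_x\asymp\varphi\Big(\frac1{x+1}\Big),\qquad x\ge0, \tag{8}
$$
since all three quantities are comparable to $1$ when $x\le1$. Now (5) follows from (3).

For (6), put $r=1-t$, so that $1-\rho r\asymp1-\rho+t$. The function $\psi(t)=(1-\rho+t)^s\varphi(t)^2$ satisfies (3) with exponents $2\beta$ and $2\gamma+s$, uniformly in $\rho$. Apply (4) with $x=2n+2$.

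For (7), compare the estimate for reciprocal moments in [16, Section 2]. Since $r^{x+1}|\log r|^j\le j!\,(x+1)^{-j}$, (8) gives
$$
|m^{(j)}(x)|=2^j\int_0^1r^{2x+1}|\log r|^j\mu(r)\,dr\lesssim\frac{\mu_x}{(x+1)^j}\asymp\frac{m(x)}{(x+1)^j}.
$$
The same bound holds for $\ell$. Leibniz's rule,
$$
\ell\lambda^{(j)}=m^{(j)}-\sum_{i<j}\binom ji\lambda^{(i)}\ell^{(j-i)},
$$
then gives $|\lambda^{(j)}(x)|\lesssim\lambda(x)(x+1)^{-j}$ by induction. Finally, $\Delta^j\lambda(n)$ is an average of $\lambda^{(j)}$ over $[n,n+j]$, where $\lambda\asymp\lambda(n)$ by (8) and (3). ∎

## 3. Proof of Proposition 3

By symmetry it suffices to bound the right side of (2) by the left. Put $P(z)=(1-\bar az)^N$, and define $u=\sum u_nz^n$ and $v=\sum v_nz^n$ in $\mathcal H(\mathbb D)$ by
$$
D^\mu f=Pu,\qquad D^\nu f=Pv.
$$

**Step 1: Parseval's identity.** Let $\delta=1-|a|$ and
$$
w_n=\Big(\delta+\frac1{n+1}\Big)^{s/2},\qquad x_n=m(n)w_n|u_n|,\qquad y_n=\ell(n)w_n|v_n|.
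$$
By Parseval's identity and (6), the left side of (2) is comparable to $\sum x_n^2$ and the right side to $\sum y_n^2$.

**Step 2: Newton's formula.** For a sequence $c$, let $T_c$ be the coefficient multiplier $z^n\mapsto c(n)z^n$. Then $Pv=T_\lambda(Pu)$. For every polynomial $Q$,
$$
T_\lambda(Qu)=\sum_{j\ge0}\frac{z^jQ^{(j)}(z)}{j!}\,T_{\Delta^j\lambda}u.
$$
Indeed, for $Q=z^k$ and $u=z^n$ this is Newton's formula $\lambda(n+k)=\sum_j\binom kj\Delta^j\lambda(n)$. The general case follows by linearity, coefficient by coefficient. Taking $Q=P$ and dividing by $P$ gives
$$
v=\sum_{j=0}^N\binom Nj\Big(\frac{-\bar az}{1-\bar az}\Big)^jT_{\Delta^j\lambda}u.
$$
For $j\ge1$, the function $(\bar az/(1-\bar az))^j$ vanishes at $0$. Its $d$-th Taylor coefficient, $d\ge1$, has modulus $\binom{d-1}{j-1}|a|^d\le d^{j-1}|a|^d$. So by (7),
$$
|v_n|\lesssim\lambda(n)|u_n|+\sum_{j=1}^N\sum_{k<n}\frac{(n+1)^{j-1}}{(k+1)^j}\,|a|^{n-k}\lambda(k)|u_k|.
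$$
The term $j=N$ is the largest. Multiplying by $\ell(n)w_n$, we obtain
$$
y_n\lesssim x_n+\frac1{n+1}\sum_{k<n}\Big(\frac{n+1}{k+1}\Big)^N\,\frac{\ell(n)}{\ell(k)}\;|a|^{n-k}\frac{w_n}{w_k}\;x_k. \tag{9}
$$

**Step 3: Hardy's inequality.** Since $\frac{1+\delta(n+1)}{1+\delta(k+1)}\le1+\delta(n-k)$,
$$
|a|^{n-k}\frac{w_n}{w_k}\le e^{-\delta(n-k)}\big(1+\delta(n-k)\big)^{s/2}\Big(\frac{k+1}{n+1}\Big)^{s/2}\lesssim\Big(\frac{k+1}{n+1}\Big)^{s/2}.
$$
Insert this, together with (5) for $\ell$, into (9). The hypothesis on $s$ gives $N-\frac s2-\beta\le\alpha$, where $\alpha=\frac{1-\beta}2<\frac12$. Hence
$$
y_n\lesssim x_n+H_n,\qquad H_n=\frac1{n+1}\sum_{k\le n}\Big(\frac{n+1}{k+1}\Big)^\alpha x_k.
$$
It remains to prove Hardy's inequality $\sum H_n^2\lesssim\sum x_k^2$. By Cauchy–Schwarz and $\sum_{k\le n}(k+1)^{-\alpha-1/2}\lesssim(n+1)^{1/2-\alpha}$,
$$
H_n^2\lesssim(n+1)^{\alpha-3/2}\sum_{k\le n}(k+1)^{1/2-\alpha}x_k^2.
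$$
Sum over $n$ and use $\sum_{n\ge k}(n+1)^{\alpha-3/2}\lesssim(k+1)^{\alpha-1/2}$. Thus $\sum y_n^2\lesssim\sum x_n^2$. ∎

## 4. Proof of Theorem 1

From now on $\nu\equiv1$. This weight is doubling, and
$$
D^\nu f=2(zf)',\qquad d\sigma_f^\nu=4|(zf)'|^2(1-|z|)\,dA.
$$

### 4.1. Boundary points give $H^p$

Apply (2) with $a=\xi\in\mathbb T$, an integer $N>1/p$ and $s=2N-1$. Raise both sides to the power $p/2$ and integrate in $\xi$. By (F2) with $\kappa=2N$, and then (F1),
$$
\|\mathcal A(\sigma_f^\mu)\|_p\asymp\|\mathcal A(\sigma_f^\nu)\|_p\asymp\|zf\|_{H^p}=\|f\|_{H^p}.
$$
This is Theorem 2(a). Since $D^\mu V_{\mu,g}f=fD^\mu g$, it yields
$$
\|V_{\mu,g}f\|_{H^p}\asymp\|\mathcal A(|f|^2\sigma_g^\mu)\|_p. \tag{10}
$$

### 4.2. Interior points give BMOA

Apply (2) to $g$ with $a\in\mathbb D$, $N=1$ and $s=1-\beta$, and multiply by $(1-|a|)^\beta$. The resulting kernel lies between two of the kernels in (F3):
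$$
\frac{1-|a|}{|1-\bar az|^2}\le\frac{(1-|a|)^\beta(1-|az|)^{1-\beta}}{|1-\bar az|^2}\le\frac{(1-|a|)^\beta}{|1-\bar az|^{1+\beta}}.
$$
Hence $[\sigma_g^\mu]\asymp[\sigma_g^\nu]$, and one of these measures is vanishing exactly when the other is.

Passing from $(zg)'$ to $g'$ is routine. Taking $a=0$ and using Parseval's identity shows that both $[\sigma_g^\nu]$ and $\|g\|^2_{\mathrm{BMOA}}$ are $\gtrsim\|g\|^2_{H^2}$, so we may assume $g\in H^2$. We have $(zg)'=g+zg'$ and $|g(z)|^2(1-|z|)\le\|g\|_{H^2}^2$. Also $|g'(z)|\lesssim\|g\|_{H^2}$ for $|z|\le\frac12$. Therefore
$$
d\sigma_g^\nu+\|g\|_{H^2}^2\,dA\asymp d\tau_g+\|g\|^2_{H^2}\,dA.
$$
Since $dA$ is vanishing, we conclude that
$$
\|g\|_{\mathrm{BMOA}_\mu}\asymp\|g\|_{\mathrm{BMOA}},\qquad \mathrm{VMOA}_\mu=\mathrm{VMOA}. \tag{11}
$$

### 4.3. The embedding

Theorem 1 follows from (10), (11) and the next lemma applied to $\sigma=\sigma_g^\mu$. The lemma is due to Cohn [7], and the proof uses standard arguments (compare [15]).

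**Lemma 5.** *For $0<p<\infty$,*
$$
M:=\sup_{\|f\|_{H^p}\le1}\|\mathcal A(|f|^2\sigma)\|_p\asymp[\sigma]^{1/2}.
$$

*Proof.* For $z\ne0$, the arc $I_z=\{\xi:z\in\Gamma(\xi)\}$ has length $2(1-|z|)$. By Fubini's theorem, every measure $\tau$ therefore satisfies
$$
\|\mathcal A(\tau)\|_2^2=2\tau(\mathbb D). \tag{12}
$$

*Upper bound.* If $p\le2$, then $\mathcal A(|f|^2\sigma)\le(f^*)^{1-p/2}\mathcal A(|f|^p\sigma)$. Hölder's inequality, (12) and (F4) give
$$
\|\mathcal A(|f|^2\sigma)\|_p\le\|f^*\|_p^{1-p/2}\Big(2\int|f|^p\,d\sigma\Big)^{1/2}\lesssim[\sigma]^{1/2}\|f\|_{H^p}.
$$
If $p>2$, let $q=p/(p-2)$ and $0\le h\in L^q(\mathbb T)$. The mean of $h$ over $I_z$ is $\lesssim\tilde h(z)$. So by Fubini's theorem, Hölder's inequality and (F4),
$$
\int_{\mathbb T}\mathcal A(|f|^2\sigma)^2\,h\,|d\xi|\lesssim\int|f|^2\,\tilde h\,d\sigma\lesssim[\sigma]\,\|f\|_{H^p}^2\|h\|_q.
$$
Duality between $L^{p/2}$ and $L^q$ gives the upper bound.

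*Lower bound.* Suppose first that $0<[\sigma]<\infty$. Now take $q=4$ if $p\le2$ and $q=1$ if $p>2$, and define $\theta\in(0,1]$ by $\frac12=\frac\theta p+\frac{1-\theta}q$. Fix an integer $L>\max(1,1/p)$ and put
$$
e_a(z)=\delta^{-1/p}\Big(\frac{\delta}{1-\bar az}\Big)^L,\qquad\delta=1-|a|.
$$
Then $\|e_a\|_{H^p}\lesssim1$, $\|e_a\|_{H^q}\lesssim\delta^{1/q-1/p}$, and $|e_a|\gtrsim\delta^{-1/p}$ on $S(a)$. Write $F_a=\mathcal A(|e_a|^2\sigma)$. By (12), Hölder's inequality and the upper bound for the exponent $q$,
$$
\delta^{-1/p}\sigma(S(a))^{1/2}\lesssim\|F_a\|_2\le\|F_a\|_p^\theta\|F_a\|_q^{1-\theta}\lesssim\|F_a\|_p^\theta\big([\sigma]^{1/2}\delta^{1/q-1/p}\big)^{1-\theta}.
$$
By the choice of $\theta$, this says
$$
\frac{\sigma(S(a))}{1-|a|}\lesssim\|F_a\|_p^{2\theta}\,[\sigma]^{1-\theta}. \tag{13}
$$
Since $\|F_a\|_p\lesssim M$, taking the supremum over $a$ gives $[\sigma]\lesssim M^2$.

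For general $\sigma$, apply this to the restriction of $\sigma$ to $\{|z|\le r\}$. Restriction makes $[\,\cdot\,]$ finite and does not increase $M$. Then let $r\to1$. ∎

This completes the proof of Theorem 1.

## 5. Compactness and necessity of doubling

Nothing in this section is needed for Theorem 1.

**Proof of Theorem 2(b).** By (11), it suffices to show that $V=V_{\mu,g}$ is compact exactly when $\sigma=\sigma_g^\mu$ is vanishing. Under either condition, $V$ is bounded and $[\sigma]<\infty$, by Theorem 1.

The formula $Vf(z)=\int_0^1(fD^\mu g)(r^2z)\,r\mu(r)\,dr$ shows that $V$ is continuous for locally uniform convergence. By Montel's theorem, $V$ is therefore compact if and only if $\|Vh_k\|_{H^p}\to0$ for every bounded sequence $(h_k)$ in $H^p$ that tends to $0$ locally uniformly.

Suppose $V$ is compact. The functions $e_a$ are bounded in $H^p$ and tend to $0$ locally uniformly as $|a|\to1$. So $\|F_a\|_p\to0$ by (10), and $\sigma$ is vanishing by (13).

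Conversely, suppose $\sigma$ is vanishing, and let $\sigma_r$ be its restriction to $\{|z|>r\}$. Then $[\sigma_r]\to0$ as $r\to1$: small squares are controlled by the hypothesis, and the others by $\sigma_r(\mathbb D)\to0$. By (10) and Lemma 5,
$$
\|Vh_k\|_{H^p}\lesssim[\sigma]^{1/2}\max_{|z|\le r}|h_k(z)|+[\sigma_r]^{1/2}\|h_k\|_{H^p}.
$$
Let $k\to\infty$ and then $r\to1$. ∎

**Proof of Theorem 2(c).** We follow the testing argument of [4]. For $f=z^n$, the measures $\sigma_f^\mu$ and $\tau_f$ are radial, and $\tau_f(\mathbb D)\le1$. Thus $\mathcal A(\sigma_f^\mu)$ is constant and $\|f\|_{\mathrm{BMOA}}\lesssim1$. Either hypothesis then gives $\sigma^\mu_f(\mathbb D)\lesssim1$, by (12) or by taking $a=0$. That is,
$$
J(x):=\int_0^1r^x\frac{\hat\mu(r)^2}{1-r}\,dr\lesssim\mu_x^2 \tag{14}
$$
for odd integers $x\ge1$. Chebyshev's integral inequality gives $\mu_{x+2}\ge\mu_x\mu_2/\mu_0$, so (14) extends by monotonicity to all $x\ge1$.

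By Cauchy–Schwarz, for $x\ge1$,
$$
\mu_{2x}\lesssim\mu_{2x+1}=(2x+1)\int_0^1r^{2x}\hat\mu(r)\,dr\le(2x+1)\Big(J(3x)\int_0^1r^x(1-r)\,dr\Big)^{1/2}\lesssim\mu_{3x}.
$$
The resulting inequality is trivial for $x\le1$. By iteration, $\mu_x\asymp\mu_{cx}$ for each fixed $c>0$. In particular, $\mu_x\le C\mu_{2x}$ for some $C\ge1$.

Splitting the integral defining $\mu_{2x}$ at $1-t$ gives
$$
\mu_{2x}\le\varphi(t)+Ce^{-xt}\mu_{2x}.
$$
The choice $x=t^{-1}\log(2C)$ yields $\mu_{1/t}\lesssim\varphi(t)$. Also $\varphi(t)\le4\mu_{1/t}$ for $t\le\frac12$. So $\varphi(t)\asymp\mu_{1/t}$ on $(0,1]$, which proves the right-hand inequality in (1).

Finally, for $K>2$ and $0<t\le1$,
$$
\varphi(t/K)^2\log(K/2)\le\int_{t/K}^{t/2}\varphi(y)^2\,\frac{dy}y\le2J(1/t)\lesssim\varphi(t)^2,
$$
with a constant independent of $K$. Taking $K$ large proves the left-hand inequality in (1). ∎
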